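\documentclass[journal]{IEEEtran}

\usepackage{amssymb}
\usepackage[cmex10]{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{H_{\mathrm{c}}}

\begin{document}

\title{Redundancy Analysis for Variable-to-Fixed Length Codes with Plurally Parsable Dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies how well a memoryless source can be compressed by cutting it into words from a fixed dictionary of size $M$.
Tunstall codes are optimal when no word is a prefix of another.
Here the dictionary is arbitrary, and performance is measured by the loss per phrase, that is, $\ln M$ minus the average information in a phrase.
Three results are obtained.
For every non-uniform source, the loss is bounded away from zero over all dictionaries and all parsers, so the optimal redundancy is of order $1/\ln M$.
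For a binary source whose rare letter has probability $p$, the optimal loss of large dictionaries tends to exactly $1/2$ nat as $p$ vanishes, whereas that of Tunstall codes grows like $\frac12 \ln (1/p)$.
Under greedy parsing, the optimal loss grows like $\ln \ln (1/p)$.
Thus neither unique parsability nor greedy parsing comes within a universal constant factor of the optimal redundancy.
\end{abstract}

\section{Introduction}

Many storage and communication systems decode the same data repeatedly, and they favor codes that can be decoded by table lookup.
Variable-to-fixed length codes have this property.
The encoder cuts the data into words from a dictionary and sends their indices, and the decoder concatenates the corresponding entries.
The tokenizers that feed language models have the same structure.
In both settings the dictionary is a limited resource, and the goal is to make the phrases as long as its size permits.

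Nothing in the operation of the decoder requires the data to have only one decomposition into words.
In this article, we examine how much can be gained by allowing several.
Such dictionaries are called plurally parsable.

The uniquely parsable case is well understood.
Tunstall found the optimal dictionary \cite{Tunstall}.
Its redundancy is $O(1/\ln M)$ for $M$ words \cite{JelinekSchneider}, and Khodak gave a lower bound of the same order \cite{Khodak}.
The leading constant has been obtained through renewal theory and analytic methods \cite{SavariGallager,DRS,Janson}.
Savari showed that plurally parsable dictionaries, parsed greedily, can outperform Tunstall codes on predictable binary sources \cite{Savari99,Savari00}.
Dictionaries of this kind are now used in fast codecs \cite{Marlin}.
Other schemes improve on Tunstall codes by giving the decoder a state, which selects among several dictionaries \cite{YamamotoYokoo}.
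Finally, recent work on tokenization addresses the complexity of choosing a dictionary for a given text \cite{Ion} and compares greedy with optimal parsing empirically \cite{Shi}.

These contributions leave open the asymptotic performance of the best single dictionary.
To our knowledge, the only converse available for arbitrary dictionaries is the source coding theorem.
It was therefore unknown whether plural parsing can improve the order $1/\ln M$, and how much it can improve the constant on the predictable sources for which it was proposed.
We answer both questions.
The order cannot be improved for any non-uniform source (Theorem~\ref{theorem:Order}).
On a binary source with small parameter $p$, the constant can be divided by a factor asymptotic to $\ln(1/p)$, and no more (Theorem~\ref{theorem:Half}).
Greedy parsing falls short of this optimum by a factor asymptotic to $2\ln\ln(1/p)$ (Theorem~\ref{theorem:Greedy}).

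The analysis treats accumulated self-information as a random walk, and phrase boundaries as its passages over successive levels.
Section~\ref{section:Model} describes the source and the codes.
Section~\ref{section:Phrases} associates a stationary process with every code and derives the general converse.
Predictable sources are treated in Section~\ref{section:Predictable}, and the three classes of codes are compared in Section~\ref{section:Performance}.
Section~\ref{section:Conclusions} discusses the questions that remain.

\section{System Model}
\label{section:Model}

\subsection{Source Abstraction}

The source emits independent and identically distributed letters from a finite alphabet of size at least two.
Every letter has positive probability, and $p_*$ is the smallest of these probabilities.
The entropy per letter, in nats, is $h$.
A string $v$ has probability $P(v)$ and \emph{information} $\imath(v) = -\ln P(v)$.

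For $y \geq 0$, the strings with information at most $y$ are the internal nodes of a complete tree.
The leaves of this tree outnumber its internal nodes, and each leaf has probability at least $p_* e^{-y}$.
Hence, for every real $y$,
\begin{equation} \label{equation:Count}
\# \{ v : \imath(v) \leq y \} \leq e^{y} / p_* .
\end{equation}

\subsection{Coding Scheme}

A \emph{code} consists of a finite set $\D$ of non-empty words and a \emph{parser}, which is any measurable rule that factors every infinite source sequence into words of $\D$.
The parser may look arbitrarily far ahead.
It is \emph{greedy} if it always takes the longest word that matches the unread data.
Let $N_n$ be the number of phrases used to cover the first $n$ letters.
For a code with at most $M$ words, the mean phrase length and the \emph{loss per phrase} are
\begin{equation*}
L = \limsup_{n \to \infty} \frac{n}{\E[N_n]}, \qquad \Delta = \ln M - hL .
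\end{equation*}
Each index costs $\ln M$ nats, so the redundancy per letter is
\begin{equation} \label{equation:Redundancy}
\frac{\ln M}{L} - h = \frac{h \Delta}{\ln M - \Delta} .
\end{equation}
We write $\Delta^*(M)$ for the infimum of $\Delta$ over all codes with at most $M$ words, where $M$ is at least the alphabet size.
The infima over greedy codes and over prefix-free dictionaries are $\Delta_{\mathrm{g}}(M)$ and $\Delta_{\mathrm{T}}(M)$.
Clearly, $\Delta^* \leq \Delta_{\mathrm{g}} \leq \Delta_{\mathrm{T}}$.

\subsection{Distribution of Runs}

For a binary source, let $P(1) = p$ and put
\begin{equation*}
q = 1-p, \qquad \ell = \ln(1/p), \qquad \eta = \ln(1/q) .
\end{equation*}
Whenever this notation is used, $p$ is assumed to lie below a sufficiently small absolute constant.
In particular, $p_* = p$ and $p \leq \eta \leq 2p$.
Constants implied by $O(\cdot)$ are then absolute.

A \emph{run} is a string $0^r 1$.
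Its information is $\ell + \eta r$, with mean $m = \ell + \eta q/p \in [\ell, \ell+1]$.
Let $U$ be the corresponding renewal measure.
That is, $U(I)$ is the sum of $P(v)$ over all concatenations $v$ of runs, including the empty one, with $\imath(v) \in I$.

\begin{lemma} \label{lemma:Runs}
The following properties hold.
\begin{enumerate}
\item[(a)] A half-open interval of length $\omega$ has $U$-measure at most $\lceil \omega/\ell \rceil$.
\item[(b)] There is $t_0 = t_0(p)$ such that $|U([t,t+\omega)) - \omega/m| \leq p$ whenever $t \geq t_0$ and $0 < \omega \leq \ell$.
\item[(c)] Let $0^R 1$ be the run with which the information first reaches, or first exceeds, a given level.
For $z \geq 0$ and integers $K \leq 1/p$,
\begin{equation*}
\Pr(\eta R \geq z) \leq (3 + z/\ell) e^{-z}, \quad \Pr(R < K) \leq 3pK .
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Renewal points are at least $\ell$ apart, which gives (a).
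In the non-arithmetic case, (b) is Blackwell's theorem \cite[Ch.~XI]{Feller}, with uniformity in $\omega$ following from monotonicity.
In the arithmetic case, the span $d$ is at most $\eta$ and the mass of a lattice point tends to $d/m$.
The limiting error is then at most $d/m < p$.
For (c), the event $R = r$ requires a renewal in a half-open interval of length $\ell + \eta r$, followed by $0^r 1$.
Thus $\Pr(R=r) \leq p q^r (2 + \eta r/\ell)$, and summation gives both bounds.
\end{IEEEproof}

\section{Phrase Model}
\label{section:Phrases}

The phrases of a Tunstall code are independent.
Those of a general code are not, and their boundaries need not be stopping times.
In this section, we isolate the properties that hold for every parser.

We repeatedly use the Gibbs inequality: if $Y$ takes values in a countable set $\mathcal{S}$, then
\begin{equation} \label{equation:Gibbs}
H(Y) + \E[f(Y)] \leq \ln \sum_{s \in \mathcal{S}} e^{f(s)} .
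\end{equation}
For an integer-valued $Y$, the choice $f(s) = -|s|/(1+\E|Y|)$ yields
\begin{equation} \label{equation:Integer}
H(Y) \leq \ln (1 + \E|Y|) + 3 .
\end{equation}

\subsection{Stationary Phrase Process}

Below, $W_1 \cdots W_k$ denotes a concatenation, in which the boundaries between words are not recorded.

\begin{lemma} \label{lemma:Stationary}
For every code, there is a stationary sequence $\{W_i\}_{i \in \mathbb{Z}}$ in $\D$ such that $\E[\imath(W_1)] = hL$ and
\begin{equation} \label{equation:BlockEntropy}
H(W_1 \cdots W_k) \geq k h L, \qquad k \geq 1 .
\end{equation}
If the parser is greedy then, almost surely, no word of $\D$ longer than $W_1$ is a prefix of $W_1 W_2$.
\end{lemma}
\begin{IEEEproof}
The argument is given in Appendix~\ref{appendix:Stationary}.
\end{IEEEproof}

It follows that $\ln M \geq H(W_1) \geq \ln M - \Delta$.
Define the centered information of a phrase by
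\begin{equation*}
\xi_i = \imath(W_i) - \ln M, \qquad \E[\xi_i] = -\Delta \leq 0 .
\end{equation*}
A small loss imposes two competing requirements.
The phrases must be nearly independent, yet the partial sums of $\{\xi_i\}$ must seldom fall far below zero.

\begin{lemma} \label{lemma:Constraints}
We have $I(W_1;W_2) \leq \Delta$.
If $J_i = f(W_i)$ for some function $f$, then
\begin{equation} \label{equation:Dependence}
k H(J_1) - H(J_1, \ldots, J_k) \leq k \Delta .
\end{equation}
Moreover, for every $y \geq 0$,
\begin{equation} \label{equation:Drawdown}
\E \left[ (-\xi_1 - \cdots - \xi_k - y)^+ \right] \leq 2k\Delta + 2 e^{-y}/p_* .
\end{equation}
\end{lemma}
\begin{IEEEproof}
By \eqref{equation:BlockEntropy}, $H(W_1,\ldots,W_k) \geq k(\ln M - \Delta)$.
The first claim follows because $H(W_2|W_1)$ is at least the entropy rate.
We also obtain \eqref{equation:Dependence} for $J_i = W_i$.
Its left side is the relative entropy between a joint law and the product of its marginals, so data processing gives the general case.

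Next, let $f(v) = \frac12 (k \ln M - y - \imath(v))^+$.
There are at most $M^k$ concatenations of $k$ words.
By \eqref{equation:Count}, the sum of $e^{f}$ over them is at most
\begin{equation*}
M^k + \int_0^\infty \frac{e^{s/2}}{2} \, \frac{M^k e^{-y-s}}{p_*} \, ds
= M^k \left( 1 + \frac{e^{-y}}{p_*} \right) .
\end{equation*}
Combining \eqref{equation:Gibbs} and \eqref{equation:BlockEntropy} gives \eqref{equation:Drawdown}.
\end{IEEEproof}

\subsection{Order of the Redundancy}

Both requirements can be met only if nearly all words have nearly the same probability.
A non-uniform source does not have enough such strings.

\begin{theorem} \label{theorem:Order}
For every non-uniform memoryless source, $\inf_M \Delta^*(M) > 0$.
\end{theorem}
\begin{IEEEproof}
Suppose that $\Delta \to 0$ along a sequence of codes.
Since $\E[\xi_1] \leq 0$, \eqref{equation:Drawdown} shows that $\E|\xi_1|$ is bounded.
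Along a subsequence, $\xi_1$ therefore converges in law.
By \eqref{equation:Dependence} and Pinsker's inequality, $(\xi_1,\ldots,\xi_k)$ converges to a vector of independent copies $\xi_1',\ldots,\xi_k'$ of the limit.

Inequality \eqref{equation:Drawdown} makes the negative parts of $\xi_1$ uniformly integrable, so $\E[\xi_1'] \leq 0$.
By Fatou's lemma, it also bounds the mean negative part of $\xi_1' + \cdots + \xi_k'$ by $2/p_*$.
Hence $\E|\xi_1' + \cdots + \xi_k'| \leq 4/p_*$ for all $k$.
A random walk with tight marginals is identically zero.
Thus $\xi_1 \to 0$ in probability.

Let $s < s'$ be the smallest and largest information of a letter.
Fix $\epsilon > 0$ with $2\epsilon < \min\{s, s'-s\}$, and put $t = \ln M - \epsilon > 0$.
Because $H(W_1) \geq \ln M - \Delta$, the law of $W_1$ approaches the uniform law on $M$ outcomes in total variation.
Consequently, $(1-o(1))M$ words have information in $[t, t+2\epsilon]$.
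None of them is a prefix of another.
The accumulated information of the source thus visits $[t,t+2\epsilon]$ with probability at least $(1-o(1))e^{-\epsilon}$.

On the other hand, stop this walk when it first reaches $[t-s',\infty)$; it is then below $t$.
With probability at least $c = p_*^{1+s'/s}$, it proceeds by steps of size $s$ until it lies in $[t-s,t)$, and then makes a step of size $s'$.
In doing so it jumps over $[t,t+2\epsilon]$.
We get $e^{-\epsilon} \leq 1-c$, which is false for small $\epsilon$.
\end{IEEEproof}

Since $\Delta_{\mathrm{T}}(M)$ is bounded \cite{JelinekSchneider}, it follows from \eqref{equation:Redundancy} that the optimal redundancy is of exact order $1/\ln M$.

\section{Analysis of Predictable Sources}
\label{section:Predictable}

We now consider a binary source with small $p$.
On the information scale, the possible phrase boundaries form clusters of about $1/p$ points, separated by gaps of length $\ell$.
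The location of the clusters at the far end of a long phrase is random, and the parser cannot control it.

\subsection{Entropy of the Phrase Information}

The \emph{core} of a word is the substring extending from its first $1$ to its last $1$; it is empty if the word has no $1$.
Let $Z_i$ be the information of the zeros of $W_i$ outside the core.
The core then has information $\ln M + \xi_i - Z_i$.
From now on,
\begin{equation*}
J_i = \lfloor \xi_i - Z_i \rfloor .
\end{equation*}

\begin{lemma} \label{lemma:Cores}
If $\Delta \leq \ell$, then $\E[Z_1] = O(1)$ and $\E|J_1| = O(\ell)$.
There is $M_0(p)$ such that, if also $M \geq M_0(p)$, the core of $W_1$ is empty with probability at most $p$ and
\begin{equation} \label{equation:PhaseEntropy}
H(J_1,\ldots,J_k) \geq k (\ln \ell - 2p\ell), \qquad k \geq 1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The argument is given in Appendix~\ref{appendix:Cores}.
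\end{IEEEproof}

\subsection{Unrestricted Parsing}

By \eqref{equation:Drawdown}, the partial sums of $\{\xi_i\}$ are essentially confined to a window of width $\ell$.
By \eqref{equation:PhaseEntropy}, they have the largest entropy that such a window allows.
The increments must then resemble differences of independent uniform variables, whose density is
\begin{equation*}
\tau(x) = (1-|x|)^+, \qquad -\int \tau(x) \ln \tau(x) \, dx = \frac12 .
\end{equation*}
Successive differences are dependent, and this dependence is paid for in the loss.

\begin{proposition} \label{proposition:Converse}
If $p \to 0$, $M \geq M_0(p)$ and $\Delta \to \delta < \infty$ along a sequence of sources and codes, then $\delta \geq 1/2$.
\end{proposition}
\begin{IEEEproof}
Let $\{\Theta_i\}$ be independent and uniform on $[0,1]$, independent of the phrases.
Set $\zeta_i = (J_i + \Theta_i)/\ell$.
By Lemma~\ref{lemma:Cores}, $\E|\zeta_i| = O(1)$ and $\E|\zeta_i - \xi_i/\ell| \to 0$.
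Along a subsequence, the finite-dimensional laws of $\{\zeta_i\}$ converge to those of a stationary sequence $\{\zeta_i'\}$.
Taking $y = \ell$ in \eqref{equation:Drawdown} gives $\E[(-\zeta_1-\cdots-\zeta_k-1)^+] \to 0$.
Together with Fatou's lemma, this shows that
\begin{equation} \label{equation:LimitSums}
\zeta_1' + \cdots + \zeta_k' \geq -1 \ \text{a.s.}, \qquad \E[\zeta_1'] \leq 0 .
\end{equation}

Write $\Hc$ for differential entropy.
We have $\Hc(\zeta_1,\ldots,\zeta_k) = H(J_1,\ldots,J_k) - k\ln\ell$.
Relative entropy is jointly lower semicontinuous under weak convergence \cite[Lemma~1.4.3]{DupuisEllis}.
Using a product of Cauchy laws as reference measure, we see that $\Hc$ is upper semicontinuous when first moments are bounded.
Thus \eqref{equation:PhaseEntropy} and \eqref{equation:Dependence} pass to the limit as
\begin{gather}
\Hc(\zeta_1',\ldots,\zeta_k') \geq 0, \label{equation:LimitEntropy} \\
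k \Hc(\zeta_1') - \Hc(\zeta_1',\ldots,\zeta_k') \leq k\delta . \label{equation:LimitDependence}
\end{gather}

As in Loynes's construction of a stationary queue \cite{Loynes}, let
\begin{equation*}
Q_i = \sup_{j \leq i} \left( -\zeta_{j+1}' - \cdots - \zeta_i' \right) .
\end{equation*}
This sequence is stationary, and it lies in $[0,1]$ by \eqref{equation:LimitSums}.
The variable $\zeta_i' + Q_i - Q_{i-1}$ is non-negative with non-positive mean, so it vanishes.
Hence $(\zeta_1',\ldots,\zeta_k')$ belongs to
\begin{equation*}
\Pi_k = \left\{ (u_0-u_1,\ldots,u_{k-1}-u_k) : u \in [0,1]^{k+1} \right\} .
\end{equation*}
Normalizing $u$ so that its minimum is zero splits $\Pi_k$, up to null sets, into $k+1$ volume-preserving images of the unit cube.
Its volume is therefore $k+1$, and $\Hc(\zeta_1',\ldots,\zeta_k') \leq \ln(k+1)$.
Letting $k \to \infty$ in \eqref{equation:LimitDependence} yields $\delta \geq \Hc(\zeta_1')$.

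It remains to show that $\zeta_1'$ has density $\tau$.
Let $|f| \leq 1$ with $\int f\tau = 0$, and put $F = \sum_{i=1}^k f(u_{i-1}-u_i)$.
If the $u_i$ are independent and uniform, then so are the pairs entering the even terms, and likewise for the odd terms.
Hoeffding's lemma and the Cauchy--Schwarz inequality give $\E[e^{sF}] \leq e^{ks^2}$.
The uniform law on $\Pi_k$ is obtained by setting one randomly chosen $u_i$ to zero, which changes $F$ by at most $4$.
By \eqref{equation:LimitEntropy}, the law of $(\zeta_1',\ldots,\zeta_k')$ has relative entropy at most $\ln(k+1)$ with respect to this uniform law.
The Donsker--Varadhan inequality \cite[Lemma~1.4.3]{DupuisEllis} now gives
\begin{equation*}
s k \, \E[f(\zeta_1')] \leq \ln(k+1) + k s^2 + 4|s| .
\end{equation*}
Let $k \to \infty$, and then let $s \to 0$ from either side.
We get $\E[f(\zeta_1')] = 0$, as required.
\end{IEEEproof}

To attain this bound, the encoder postpones its choice of boundary and keeps many reachable positions within one cluster.
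A short phrase enlarges this population, and a long phrase depletes it.
The logarithm of the population thus stores up to about $\ell$ nats from one phrase to the next.
Carrying fractional information forward is also the principle of asymmetric numeral systems \cite{Duda}, and the truncated population is reminiscent of fronts with a cutoff \cite{BrunetDerrida}.
Here, however, the decoder keeps no state.

\begin{proposition} \label{proposition:Achievability}
For small $p$,
\begin{equation*}
\limsup_{M \to \infty} \Delta^*(M) \leq \tfrac12 + O(\ell^{-1/2}) .
\end{equation*}
\end{proposition}
\begin{IEEEproof}
A random dictionary with this performance is constructed in Appendix~\ref{appendix:Achievability}.
\end{IEEEproof}

The two propositions combine into the following result.

\begin{theorem} \label{theorem:Half}
For binary memoryless sources,
\begin{equation*}
\lim_{p \to 0} \liminf_{M \to \infty} \Delta^*(M)
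= \lim_{p \to 0} \limsup_{M \to \infty} \Delta^*(M) = \frac12 .
\end{equation*}
\end{theorem}

\subsection{Greedy Parsing}

A greedy parser can also carry information forward, because the number of zeros that it leaves unread is limited by the longer words that failed to match.
However, the amount carried can then be read from each of two consecutive phrases.
This amount ranges over about $\ell$ values, and describing it twice costs about $\ln \ell$ nats.

\begin{theorem} \label{theorem:Greedy}
For small $p$ and all $M$ sufficiently large in terms of $p$,
\begin{align*}
\Delta_{\mathrm{g}}(M) &\geq \ln\ell - 2\ln\ln\ell - O(1), \\
\Delta_{\mathrm{g}}(M) &\leq \ln\ell + \ln\ln\ell + O(1) .
\end{align*}
\end{theorem}
\begin{IEEEproof}
Both bounds are derived in Appendix~\ref{appendix:Greedy}.
\end{IEEEproof}

\section{Performance Evaluation}
\label{section:Performance}

We can now compare the three classes of codes.
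When $\ell/\eta$ is irrational, it is known \cite{SavariGallager,DRS} that
\begin{equation*}
\lim_{M \to \infty} \Delta_{\mathrm{T}}(M) = -\ln h - \frac{p\ell^2 + q\eta^2}{2h} .
\end{equation*}
Substituting $h = p(\ell+1) + O(p^2)$ gives the first row of Table~\ref{table:Loss}.
The other rows are Theorems~\ref{theorem:Greedy} and~\ref{theorem:Half}.

\begin{table}[htb]
\centering
\caption{Optimal loss per phrase as $M \to \infty$ and then $\ell = \ln(1/p) \to \infty$.}
\label{table:Loss}
\begin{tabular}{|l|l|l|}
\hline
Dictionary & Parser & Loss in nats \\
\hline
Prefix-free & Unique & $\ell/2 - \ln\ell + 1/2 + o(1)$ \\
Arbitrary & Greedy & $\ln\ell + O(\ln\ln\ell)$ \\
Arbitrary & Unrestricted & $1/2 + o(1)$ \\
\hline
\end{tabular}
\end{table}

In this regime, the optimal redundancy is asymptotic to $h/(2\ln M)$.
The redundancy of the Tunstall code is larger by a factor asymptotic to $\ell$, and that of the best greedy code by a factor asymptotic to $2\ln\ell$.
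The comparison can also be made in terms of memory.
To match the mean phrase length of an optimal dictionary with $M$ words, a Tunstall dictionary needs $(1+o(1))M/(\ell\sqrt{p})$ words.

Finally, binary Tunstall codes satisfy $\Delta_{\mathrm{T}}(M) \leq \ln(1/p_*)$ \cite{JelinekSchneider}.
Together with Proposition~\ref{proposition:Achievability}, this shows that $\limsup_M \Delta^*(M)$ is bounded by one absolute constant over all binary memoryless sources.
No such constant exists for greedy codes.

\section{Conclusions}
\label{section:Conclusions}

Allowing several decompositions of the data leaves the order of the optimal redundancy unchanged, but it can reduce the leading constant by an unbounded factor.
For predictable binary sources, the best possible loss tends to half a nat per phrase, and attaining it requires a parser that defers its decisions.

We have not determined the exact constant for a fixed value of $p$, and it remains unknown whether Tunstall's constant is optimal for nearly uniform sources.
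The dictionary behind Proposition~\ref{proposition:Achievability} is random; an explicit construction would be of practical interest.

\appendices

\section{Proof of Lemma~\ref{lemma:Stationary}}
\label{appendix:Stationary}

Let $w_1, w_2, \ldots$ be the phrases produced by the parser.
Define a probability measure on the compact space $\D^{\mathbb{N}}$ by
\begin{equation*}
\pi_n(\cdot) = \frac{\E \left[ \# \{ i \leq N_n : (w_i, w_{i+1}, \ldots) \in \cdot \, \} \right]}{\E[N_n]} .
\end{equation*}
Choose a subsequence along which $n/\E[N_n] \to L$ and $\pi_n$ converges weakly.
The limit is shift invariant because $\E[N_n] \to \infty$.
Let $\{W_i\}$ be its two-sided extension.
The greedy property involves only two coordinates, so it passes to the limit.
The first $N_n$ phrases overrun the first $n$ letters by a bounded amount, whence $\E[\imath(W_1)] = hL$.

Let $\mu$ be a positive probability distribution on the concatenations of $k$ words, and fix $j \in \{1,\ldots,k\}$.
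The first $n$ letters are determined by $N_n$, the first $j-1$ phrases, and the strings $w_i \cdots w_{i+k-1}$ with $i \leq N_n$ and $i \equiv j \pmod k$.
Bounding the entropy of this description by a cross-entropy gives
\begin{equation*}
nh \leq \ln n + k\ln M - \E \Bigg[ \sum_{i \leq N_n,\, i \equiv j} \ln \mu(w_i \cdots w_{i+k-1}) \Bigg] .
\end{equation*}
Sum over $j$, divide by $\E[N_n]$ and pass to the limit.
We obtain $khL \leq -\E[\ln\mu(W_1\cdots W_k)]$.
Taking the infimum over $\mu$ proves \eqref{equation:BlockEntropy}.

\section{Proof of Lemma~\ref{lemma:Cores}}
\label{appendix:Cores}

For $\omega \in \{1,\ell\}$, let $J_i^\omega = \lfloor (\xi_i - Z_i)/\omega \rfloor$.
This variable specifies a half-open interval $I_i$ of length $\omega$ containing the information of the core of $W_i$.
A non-empty core has information at least $\ell$, so $J_i^\omega$ also determines the event $C_i$ that the core is non-empty.
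Such a core is a $1$ followed by complete runs.
The non-empty cores with information in $I_i$ therefore have total probability $p\,U(I_i - \ell)$.

Let $Y$ list the non-empty cores of $W_1,\ldots,W_k$, together with the numbers of zeros before, between and after them.
It determines $W_1\cdots W_k$, so $H(Y) \geq khL$.
Fix $\theta \in [0,1)$, and apply \eqref{equation:Gibbs} to $Y$, conditionally on $J_1^\omega,\ldots,J_k^\omega$, with
\begin{equation*}
f(Y) = -\sum_{i=1}^k \left( \imath(W_i) - \theta Z_i \right) .
\end{equation*}
The sum of $e^f$ is bounded by a product.
Each core contributes $p\,U(I_i-\ell)$, and each block of zeros contributes $\sum_{r \geq 0} q^{(1-\theta)r} \leq 1/((1-\theta)p)$.
There is one more block than there are cores.
After canceling $khL$, we find that $H(J_1^\omega,\ldots,J_k^\omega) \geq k\Gamma + \ln((1-\theta)p)$, where
\begin{equation*}
\Gamma = \theta\,\E[Z_1] + \E \left[ \mathbf{1}_{C_1} \ln \frac{1-\theta}{U(I_1-\ell)} \right] .
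\end{equation*}
Normalized block entropies of a stationary sequence decrease to their limit.
Thus, for every $k$,
\begin{equation} \label{equation:Gamma}
H(J_1^\omega,\ldots,J_k^\omega) \geq k\Gamma .
\end{equation}

Inequality \eqref{equation:Drawdown} with $y = \ell$ gives $\E|\xi_1| = O(\ell)$.
Take $\theta = 1/2$, $\omega = \ell$ and $k=1$ in \eqref{equation:Gamma}.
By Lemma~\ref{lemma:Runs}(a) and \eqref{equation:Integer},
\begin{equation*}
\tfrac12 \E[Z_1] \leq \ln \left( O(1) + \E[Z_1]/\ell \right) + O(1) .
\end{equation*}
Since $\E[Z_1]$ is finite, it is $O(1)$, and hence $\E|J_1| = O(\ell)$.

By Markov's inequality, once $M$ exceeds some $M_0(p)$, the core has information at least $t_0 + 2\ell$ with probability at least $1-p$.
Now take $\theta = 0$ and $\omega = 1$.
On that event, $U(I_1-\ell) \leq 1/\ell + p$ by Lemma~\ref{lemma:Runs}(b), and it is at most $1$ in any case.
Therefore $\Gamma \geq (1-p)(\ln\ell - p\ell) \geq \ln\ell - 2p\ell$.

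\section{Proof of Proposition~\ref{proposition:Achievability}}
\label{appendix:Achievability}

Fix a small $p$, let $M$ be large, and set
\begin{gather*}
\epsilon = \ell^{-1/2}, \quad K = \lfloor 1/(p\ell^2) \rfloor, \quad \Lambda = \ell + 7\ln\ell, \\
T = \ln M - 12\epsilon, \quad k = \lceil T^2 \rceil .
\end{gather*}

\subsection{The Dictionary}

All non-empty strings with information at most $T-2\ell$ are included; we call them \emph{backup} words.
By \eqref{equation:Count}, there are at most $pe^T$ of them.
A \emph{candidate} is a string $0^a 1 u$ with $0 \leq a < K$ and $|\imath(u1) - T| \leq 2\ell$.
Each candidate is selected independently with probability
\begin{equation} \label{equation:Selection}
\min \left\{ 1, \frac{e^T P(u1)}{K} \left[ \tau \left( \frac{\imath(u1)-T}{\ell} \right) + 2\epsilon \right] \right\} .
\end{equation}
The strings $u1$ are concatenations of runs, and renewal points are at least $\ell$ apart.
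Along any source sequence, the values of $\tau$ in \eqref{equation:Selection} thus sum to at most $1$, and at most five renewal points are involved.
Hence
\begin{equation*}
\E|\D| \leq e^T (1 + 10\epsilon + p) \leq M e^{-\epsilon} .
\end{equation*}
The variance of $|\D|$ is at most its mean, so Chebyshev's inequality gives $\Pr(|\D| > M) = O(\ell/M)$.

\subsection{The Parser}

The source is read in consecutive segments $V_1,\ldots,V_k$.
Stage $i$ reads $V_i$, is declared \emph{live} or \emph{dead}, and produces a number $y_i$.
Dead stages have $y_i = -8\ell$, and stage $0$ is dead.

Put $t_i = T + y_{i-1} - \Lambda$.
Segment $V_i$ ends at the first letter where either its information is at least $t_i$ and that letter is $1$, or its information is at least $t_i + 2\ln\ell$.
The overshoot satisfies
\begin{equation*}
S_i = \imath(V_i) - t_i \in [0, \ell + 2\ln\ell] .
\end{equation*}
With $x_i = (\imath(V_i) - T)/\ell$, define
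\begin{equation*}
\nu_i = \min \left\{ K/\ell, \; e^{\Lambda - S_i} (\tau(x_i) + \epsilon) \right\} \geq \ell^4 .
\end{equation*}

We call $V_i$ \emph{regular} if $V_i = V_i^- 0^r 1$, where $r \geq K$ and $V_i^-$ is a concatenation of runs that differs from $V_j^-$ for every earlier regular segment $V_j$.
The \emph{slots} of a regular segment are the $K$ positions that precede its suffixes $0^a 1$, $0 \leq a < K$.
If stage $i-1$ is dead, all slots of a regular $V_i$ are \emph{marked}.
If stage $i-1$ is live, a slot is marked when a selected candidate leads to it from a marked slot of $V_{i-1}$.
Stage $i$ is live if $V_i$ is regular and at least $(1-2/\ell)\nu_i$ of its slots are marked.
In that case,
\begin{equation*}
y_i = \ln \left( (1-2/\ell)\nu_i \right) \in [0,\ell] .
\end{equation*}

We claim that every marked slot of $V_i$ can be reached with at most $i$ words, and so can some position lying at most $6\ell$ nats before the end of $V_i$.
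This is trivial for $i = 0$.
If stage $i-1$ is dead, then $\imath(V_i) \leq T - 8\ell$, and one backup word reaches any position in $V_i$.
If it is live, the claim on slots is immediate.
Moreover, the end of $V_i$ is then at most $T + 2\ell + 1$ nats beyond a marked slot of $V_{i-1}$.
A backup word either reaches this end or advances by more than $T - 3\ell$ nats, which proves the claim.
One more backup word completes a parsing of the block $V_1 \cdots V_k$ into at most $k+1$ words.

\subsection{Probability of a Dead Stage}

Condition on the source up to the end of $V_{i-1}$ and on the selection of all candidates examined so far.
The remaining letters are independent with law $P$.
By Lemma~\ref{lemma:Runs}(c), the run with which their information first reaches $t_i$ satisfies $R \geq K$ and $\eta R < 2\ln\ell$, except with probability $O(\ell^{-2})$.
In that case, $V_i$ ends with this run.
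For a given $j<i$, the strings $V_j^- 0^r 1$ with information at least $t_i$ have total probability at most $e^{-t_i}/p \leq e^{11\ell - T}$.
Since $k e^{11\ell-T} \to 0$, segment $V_i$ is regular except with probability $O(\ell^{-2})$.

Suppose that stage $i-1$ is live, and condition also on a regular $V_i$.
The strings joining slots of $V_{i-1}$ to slots of $V_i$ are distinct.
They have core $1V_i^-$, so none has been examined before.
Each has the form $0^a 1 u$ with $\imath(V_i) - 1 \leq \imath(u1) \leq \imath(V_i)$.
Because $\imath(V_i) - T \in [-\Lambda,\ell]$, each is a candidate.
By \eqref{equation:Selection}, it is selected with probability at least $e^{-y_{i-1}}\nu_i/K$.

At least $e^{y_{i-1}}$ slots of $V_{i-1}$ are marked.
The slots of $V_i$ are therefore marked independently, each with probability at least
\begin{equation*}
1 - e^{-\nu_i/K} \geq (1-1/\ell)\nu_i/K .
\end{equation*}
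By Chebyshev's inequality, too few are marked with probability at most $\ell^2/\nu_i \leq \ell^{-2}$.
Altogether, each stage $i \geq 1$ is dead with probability $O(\ell^{-2})$.

\subsection{Information in a Block}

Let $G_i = \Lambda - S_i - y_i$.
Then $\imath(V_i) = T + y_{i-1} - y_i - G_i$, so
\begin{equation} \label{equation:Telescope}
\imath(V_1\cdots V_k) \geq kT - 9\ell - \sum_{i=1}^k G_i .
\end{equation}
We always have $G_i \leq 10\ell$.
At a live stage, $|G_i| = O(\ln\ell)$ and
\begin{equation*}
G_i \leq \max \{ 11\ln\ell - S_i, \, -\ln(\tau(x_i)+\epsilon) \} + O(1/\ell) .
\end{equation*}

Given the past, and for $0 < \omega \leq \ell$, the probability that $S_i < \omega$ is $U([t_i,t_i+\omega)) + O(\ell^{-2})$.
By Lemma~\ref{lemma:Runs}(b), this equals $\omega/\ell + O(1/\ell)$.
Applying the randomized probability integral transform to the successive conditional laws of $S_i$ gives independent uniform variables $\Theta_i$ on $[0,1]$ with
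\begin{equation*}
|S_i/\ell - \Theta_i| = O(\ln\ell/\ell) .
\end{equation*}
If stages $i-1$ and $i$ are both live, then $x_i = (S_i - S_{i-1} - G_{i-1})/\ell$.
Hence $\tau(x_i) + \epsilon \geq \tau(\Theta_i - \Theta_{i-1})$, and
\begin{equation*}
G_i \leq -\ln\tau(\Theta_i - \Theta_{i-1}) + (11\ln\ell - S_i)^+ + O(1/\ell) .
\end{equation*}
The first term is non-negative with mean $1/2$, and the second has mean $O(\ln^2\ell/\ell)$.
The event that either stage is dead contributes $O(1/\ell)$.
Thus $\E[G_i] \leq 1/2 + O(\ln^2\ell/\ell)$ for $i \geq 2$.

For a fixed selection of candidates, the block ends at a bounded stopping time.
Repeating the procedure produces independent, identically distributed blocks.
By Wald's identity and the elementary renewal theorem, the resulting code satisfies $hL \geq F$, where $F$ is the conditional mean of $\imath(V_1\cdots V_k)/(k+1)$ given the selection.
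By \eqref{equation:Telescope}, as $M \to \infty$,
\begin{equation*}
\E[F] \geq T - \tfrac12 - O(\ln^2\ell/\ell) - o(1) .
\end{equation*}
Since $F \leq T+\ell$, selections with $|\D| > M$ contribute $o(1)$ to this mean.
Some selection with $|\D| \leq M$ therefore has $\Delta \leq 1/2 + O(\ell^{-1/2}) + o(1)$.

\section{Proof of Theorem~\ref{theorem:Greedy}}
\label{appendix:Greedy}

\subsection{Lower Bound}

Consider a greedy code with $M \geq M_0(p)$.
We may assume that $\Delta \leq \ln\ell$.
For $w \in \D$, let $a(w)$ be its number of leading zeros, and let $g(w)$ be the least $g \geq 1$ with $w0^g \in \D$, or infinity if there is none.
With $B = \lceil 1/p \rceil$, put
\begin{gather*}
\alpha(w) = \ln\min\{a(w)+1, B\}, \quad \beta(w) = \ln\min\{g(w), B\}, \\
\chi(w) = \imath(w) - \ln M + \alpha(w) - \beta(w) .
\end{gather*}
A subscript $i$ denotes evaluation at $W_i$.
By Lemma~\ref{lemma:Stationary}, $a(W_2) < g(W_1)$, so $\alpha_2 \leq \beta_1$.

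We first bound the mean of the negative part $\chi_1^-$.
Consider the words $0^a c\, 0^b \in \D$ with a given $a$ and a given non-empty core $c$.
The intervals $[b, b+e^{\beta})$ are disjoint and $q^{-(B-1)} \leq 4$.
Hence $\sum_b q^b e^{\beta} \leq 4/p$.
Moreover, $\sum_a q^a e^{-\alpha} \leq \ell + 3$, and the non-empty cores corresponding to one value of $J_1$ have total probability at most $p$.
Summing over the words with such a core, we get
\begin{equation*}
\sum_w e^{\chi(w)^-} \leq M + \sum_w e^{-\chi(w)} \leq (4\ell + 13) M .
\end{equation*}
Let $C_1$ be the event that the core of $W_1$ is non-empty, which is determined by $J_1$.
Applying \eqref{equation:Gibbs} conditionally on $J_1$ gives
\begin{equation*}
H(W_1|J_1) + \E[\chi_1^- \mathbf{1}_{C_1}] \leq \ln M + \ln(4\ell+13) .
\end{equation*}
Here $H(W_1) \geq \ln M - \Delta$, and $H(J_1) = O(\ln\ell)$ by Lemma~\ref{lemma:Cores} and \eqref{equation:Integer}.
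Thus $\E[\chi_1^- \mathbf{1}_{C_1}] = O(\ln\ell)$.
Outside $C_1$, we use $\chi_1^- \leq (-\xi_1-\ell)^+ + 2\ell + 1$.
By \eqref{equation:Drawdown} and Lemma~\ref{lemma:Cores}, this event contributes at most $2\Delta + 2 + p(2\ell+1)$.
Consequently, $\E[\chi_1^-] = O(\ln\ell)$.

By stationarity, $\E[\chi_1] = -\Delta - \E[\beta_1 - \alpha_2] \leq 0$.
Both $\E|\chi_1|$ and $\E|\beta_1 - \alpha_2|$ are therefore $O(\ln\ell)$.
Let $A_i = \lfloor \alpha_i \rfloor$.
Then
\begin{equation*}
J_1 + A_1 - A_2 = \chi_1 + (\beta_1 - \alpha_2) - Z_1 + O(1) .
\end{equation*}
By \eqref{equation:Integer}, each of the integers $J_1 + A_1 - A_2$ and $\lfloor\beta_1\rfloor - A_2$ has entropy at most $\ln\ln\ell + O(1)$.
The first of these bounds implies
\begin{equation*}
H(J_1,\ldots,J_k) \leq (k+1)H(A_1) + k(\ln\ln\ell + O(1)) .
\end{equation*}
Comparing with \eqref{equation:PhaseEntropy} as $k \to \infty$, we obtain $H(A_1) \geq \ln\ell - \ln\ln\ell - O(1)$.
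The second bound gives $H(A_2|W_1) \leq \ln\ln\ell + O(1)$.
By Lemma~\ref{lemma:Constraints},
\begin{equation*}
\Delta \geq I(W_1;A_2) \geq \ln\ell - 2\ln\ln\ell - O(1) .
\end{equation*}

\subsection{Upper Bound}

Let $T = \ln M - \ln(7\ell\ln\ell)$ and $\phi(a) = (\ell - \ln(a+1))^+$.
For a concatenation of runs $v$ that begins with $0^a 1$, define its \emph{depth} by
\begin{equation*}
d = d(v) = T + \phi(a) - \imath(v) .
\end{equation*}
The dictionary consists of the letter $0$ and all strings $v0^b$ such that $d \geq 0$, $\eta b \leq \ln\ell$, and $b$ is a non-negative multiple of $\lceil e^{\ell-d} \rceil$.
Both letters are words, so greedy parsing is always possible.

The number of words arising from $v$ is at most
\begin{equation*}
2 e^{\min\{d,\ell\}} \ln\ell = 2 e^{T+\phi(a)} P(v) e^{-(d-\ell)^+} \ln\ell .
\end{equation*}
Along any source sequence, successive depths are at least $\ell$ apart, so the factors $e^{-(d-\ell)^+}$ with $d \geq 0$ sum to at most $3$.
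Also, $\sum_a pq^a e^{\phi(a)} \leq \ell+2$.
Hence $|\D| \leq 1 + 6(\ell+2)e^T\ln\ell \leq M$.

Divide the greedy parsing into stages.
A stage begins at a boundary followed by a run $0^a 1$ of non-negative depth.
The parser reads the longest concatenation of runs $v$ with depth $d \geq 0$.
The next run $0^R 1$ then satisfies $d < \ell + \eta R$, and the phrase is $v0^b$ with the largest admissible $b \leq R$.
If $0^{R-b}1$ has negative depth, the parser emits single zeros until the remaining run has non-negative depth.
This takes at most $R$ phrases, and it occurs only if $\eta R > T-\ell$.
The next stage begins with a run $0^{a'}1$, where $a' \leq R-b$.

If $\eta R \leq \ln\ell$, then $a'+1 \leq \lceil e^{\ell-d} \rceil$, so $\phi(a') \geq \min\{d,\ell\} - \ln 2$.
In all cases, the information consumed during the stage is at least
\begin{equation*}
\imath(v) \geq T + \phi(a) - \phi(a') - \ln 2 - \eta R - \ell\,\mathbf{1}_{\{\eta R > \ln\ell\}} .
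\end{equation*}
The terms involving $\phi$ are bounded and telescope.

The earlier stages depend only on the source up to the end of $0^a 1$.
Lemma~\ref{lemma:Runs}(c) therefore applies to $R$ conditionally on them.
It shows that $\eta R + \ell\,\mathbf{1}_{\{\eta R > \ln\ell\}}$ has conditional mean $O(1)$, and that the number of extra phrases has conditional mean $o(1/T)$ as $M \to \infty$.
Both have bounded conditional second moments.
By the strong law for martingale differences, the long-run information per phrase is almost surely at least $T - O(1)$.
The long-run information per letter is $h$.
Since $N_n \leq n$, Fatou's lemma gives $hL \geq T - O(1)$, that is, $\Delta \leq \ln\ell + \ln\ln\ell + O(1)$.

\end{document}
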